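\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The number of trees needed to embed\\ a right angled Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every two-dimensional right angled Coxeter group has a bilipschitz embedding
into a product of three binary trees, whatever its chromatic number. We deduce
this from an embedding theorem, valid in all dimensions, which replaces
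colourings by a more flexible notion. For every $d$ we construct
$d$-dimensional groups for which the least number of trees is exactly $2d-1$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simplicial graph with vertex set $S$. The right angled
Coxeter group $W(G)$ is generated by involutions $s\in S$, two of which commute
if they are adjacent. Its \emph{dimension} is the clique number of $G$, and its
\emph{chromatic number} is $\chi(G)$. Groups carry word metrics, products carry
the $l_1$-metric, and $T$ denotes the binary tree, with all vertices of valence
three.

Building on \cite{DJ}, Dranishnikov and Schroeder \cite{DS1} found a bilipschitz
embedding of $W(G)$ into a product of $\chi(G)$ exponentially branching trees.
They obtained binary trees for hyperbolic $W(G)$ in \cite{DS2}, and general
hyperbolic groups were treated in \cite{BDS}. Rull \cite{R} embedded the right
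angled Artin group $A(G)$, and hence $W(G)$, quasiisometrically into
$T^{\chi(G)}$.

Bader, Bensaid and Petyt \cite{BBP1,BBP2} found obstructions to embedding a
$d$-dimensional group into $d$ trees. In particular, for triangle-free $G$ the
group $A(G)$ embeds quasiisometrically into two trees only if $G$ is bipartite
\cite[Theorem B]{BBP2}. They leave open how many trees are needed for a
triangle-free graph of chromatic number four \cite[Section 4]{BBP2}.

We lower the number of factors by using a more general kind of colouring.

\begin{Def}
A \emph{pattern} is a finite triangle-free graph $\Lambda$ with a positive integer
weight $\mu(v)$ at each vertex. Its \emph{size} is the largest of the numbers
$\mu(v)$, for vertices $v$, and $\mu(u)+\mu(v)+1$, for edges $uv$.

A \emph{colouring of $G$ by $\Lambda$} assigns to each $s\in S$ a vertex $v(s)$ and an
index $j(s)\in\{1,\dots,\mu(v(s))\}$. For adjacent $s,t$ we require that either
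$v(s)$ is adjacent to $v(t)$, or $v(s)=v(t)$ and $j(s)\ne j(t)$.
\end{Def}

\begin{Thm}\label{upper}
If $G$ can be coloured by a pattern of size $N$, then $W(G)$ has a bilipschitz
embedding into $T^N$.
\end{Thm}

A pattern with one vertex gives back the bound $\chi(G)$. Taking $\Lambda=G$
with all weights one gives the Coxeter case of the next statement.

\begin{Cor}\label{three}
If $G$ is triangle-free, then $W(G)$ and $A(G)$ have bilipschitz embeddings into
$T\times T\times T$. The least number of trees whose product contains $A(G)$
quasiisometrically is $\min\{\chi(G),3\}$.
\end{Cor}

The maps of \cite{DS1} are also isometric on balls of a given radius. This
cannot be retained, because a simplicial isometric embedding of the ball of
radius two into a product of $n$ trees yields an $n$-colouring of $G$.

The theorem can be iterated in the following form.

\begin{Cor}\label{graphproduct}
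Let $\Lambda$ be a pattern of size $N$. For each vertex $v$ let $H_v$ be a
finitely generated group with a bilipschitz embedding into the vertex set of
$T^{\mu(v)}$. Then the graph product of the $H_v$ over $\Lambda$ has a
bilipschitz embedding into the vertex set of $T^N$.
\end{Cor}

For example, $\Z^3*A(G)$ embeds into $T^3$ for every triangle-free $G$. So a
$d$-dimensional right angled Artin group which embeds into $d$ trees need not be
$d$-colourable. This answers another question of \cite[Section 4]{BBP2}.

To \emph{substitute} graphs $G_v$ into $\Lambda$, take their disjoint union and
join $G_u$ completely to $G_v$ for each edge $uv$. Let $\mathcal S$ be the
smallest class of graphs which contains the one-vertex graph and is closed under
substituting its members into finite triangle-free graphs.

\begin{Cor}\label{class}
If $G\in\mathcal S$ has clique number $d$, then $W(G)$ has a bilipschitz
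embedding into $T^{2d-1}$.
\end{Cor}

Our second theorem shows that this is optimal in every dimension, even if the
trees may be locally infinite. The obstructions cited above give the lower bound
$d+1$.

\begin{Thm}\label{lower}
For all $d\ge2$ and $n\ge 2d-1$ there is a graph $G\in\mathcal S$ with clique
number $d$ and chromatic number $n$ such that $W(G)$ has no quasiisometric
embedding into a product of $2d-2$ trees.
\end{Thm}

Let $\wh G$ be obtained from $G$ by replacing each vertex by three pairwise
non-adjacent copies. Thus $W(\wh G)$ is the graph product over $G$ of copies of
$\Theta=\Z_2*\Z_2*\Z_2$, the group with Cayley graph $T$.

\begin{Cor}\label{joins}
Let $G_1,\dots,G_k$ be nonempty triangle-free graphs. The least number of trees
whose product contains $W(\wh G_1)\times\dots\times W(\wh G_k)$
quasiisometrically is $\sum_i\min\{\chi(G_i),3\}$.
\end{Cor}

It is natural to expect that $2d-1$ trees suffice for every right angled Coxeter
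group of dimension $d$. We prove this for $d\le2$ and for the class
$\mathcal S$. We have not been able to decide it in general.

The number $2d-1$, and the idea that one direction can block two factors, were
suggested by the renaming problem of distributed computing \cite{ABDPR,BP}. Our
passage to bounded valence has the same purpose as ``Alice's diary'' in
\cite{BDS,R}, but uses a random code in the spirit of Schulman's tree codes
\cite{Sc}. The lower bound uses a pigeonhole argument on branches, as in
\cite{Ma}, and the familiar device of maximizing a directional derivative
(compare \cite{P}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Right Angled Coxeter Groups}

In this section we fix notation for reduced words and attach a plane region to
each element of $W=W(G)$.

\subsection{Letters and Prefixes}

The following facts are standard, see \cite{D} and \cite[Section 2]{DS1}. Two
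reduced words for $x\in W$ differ by interchanges of neighbouring commuting
generators. If $s_1\cdots s_l$ is such a word, the reflections
$(s_1\cdots s_{i-1})s_i(s_1\cdots s_{i-1})^{-1}$ are those whose mirrors separate
$1$ from $x$. We call them the \emph{letters} of $x$, and call $s_i$ the
\emph{type} of the $i$-th letter. The distance $\dist(x,y)$ is the number of
letters which belong to exactly one of $x,y$.

Write $k<h$ if the letter $k$ precedes $h$ in every reduced word for $x$. This
order is generated by the pairs whose types are equal or non-adjacent. The
prefixes $z\le x$ correspond to the downward closed sets of letters. The common
letters of $x$ and $y$ form a common prefix $x\wedge y$.

Let $\ell_s(x)$ be the number of letters of type $s$. If $a,b\in S$ are equal or
non-adjacent, erasing all other generators from a reduced word for $x$ gives a
well defined word $\pi_{ab}(x)$.

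\begin{Lem}\label{project}
Let $z\le x$ and $z'\le y$ with $\ell_s(z)=\ell_s(z')>\ell_s(x\wedge y)$. Then
for some $a,b$ neither of the words $\pi_{ab}(z)$, $\pi_{ab}(z')$ is a prefix of
the other.
\end{Lem}

\begin{proof}
Consider the pairs $(a,q)$ such that $z$ and $z'$ both have a $q$-th letter of
type $a$, and these letters $h$ and $k$ are different. One such pair is
$(s,\ell_s(z))$. Choose one with $h$ minimal.

Suppose that, for each $b$ not adjacent to $a$, equally many letters of type $b$
precede $h$ and $k$. By minimality these letters coincide. Then the letters
below $h$ and those below $k$ form the same prefix $g$, and $h=gag^{-1}=k$, a
contradiction. So for some $b$ the $q$-th $a$ has different positions in
$\pi_{ab}(z)$ and $\pi_{ab}(z')$.
\end{proof}

\subsection{Staircases}\label{staircases}

From here to the end of Section \ref{maps}, $G$ is coloured by a pattern
$\Lambda$ of size $N$.

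Replace each $s$ in a reduced word for $x$ by $v(s)$, without cancelling. The
resulting word $\bar x$ is well defined up to interchanges of neighbouring
symbols which are adjacent in $\Lambda$. We call its symbols \emph{steps}, and
order them in the same way as letters. Since $\Lambda$ has no triangle, no three
steps are pairwise incomparable.

Two steps of type $v$ lie in the same \emph{syllable} if all symbols between them
are equal or adjacent to $v$. The steps of a syllable are all related in the same
way to any step outside it. A letter $h$ of type $s$ has \emph{index}
$j(h)=j(s)$. If $h$ is the $i$-th letter of this index which is sent into the
syllable $\sigma$, we define its step $\bar h$ to be the $i$-th step of $\sigma$.
This is independent of the reduced word and does not change when $x$ is
extended. Different letters of equal index have different steps. If $k<h$ have
the same type, then $\bar k<\bar h$.

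Join two steps if they are incomparable. By Dilworth's theorem this graph is
bipartite. Its isolated vertices are called \emph{bridges} and its other
components \emph{blocks}. The components are linearly ordered. A block has
exactly two minimal steps, and their types differ. Fix a linear order on the
vertices of $\Lambda$. In each block, the class of the bipartition containing the
minimal step of smaller type is called \emph{horizontal}, and the other class
\emph{vertical}. This defines the \emph{side} of a step in a block.

\begin{Lem}\label{sides}
If $z\le x$, a step in a block of $\bar z$ has the same side in $\bar x$.
\end{Lem}

\begin{proof}
Append one step $e$. The steps incomparable with $e$ form an upward closed
chain. If this chain meets two components, it contains the later one, which is
therefore a bridge. So a block can only change by acquiring $e$ and some later
bridges. These all lie above one of its two minimal steps, so the minimal steps
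remain the same.
\end{proof}

Give the bridges arbitrary sides, constant on each syllable. The steps of each
side then form a chain. Counting horizontal and vertical steps, we regard the
prefixes of $\bar x$, including $\bar x$ itself, as points of $\Z^2$. The
\emph{staircase} $R(x)$ is the union of the cells of the square grid all of whose
vertices are prefixes. It is the region between two monotone lattice paths from
$0$ to $\bar x$, and it is closed under coordinatewise maximum and minimum.

Bridges correspond to the edges which lie in no square. Changing their sides only
turns these edges and translates the rest, and will not affect our construction.
For $z\le x$ we use the sides induced from $\bar x$, so that
\[
R(z)=\{p\in R(x)\mid p\le\bar z\}
\]
in the coordinatewise order. The \emph{midline} of the $i$-th horizontal step is
the vertical segment $R(x)\cap\{p_1=i-\frac12\}$, and similarly for vertical
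steps. The midlines of two different steps meet exactly if the steps are
incomparable.

With its Euclidean path metric $R(x)$ is CAT(0). The shortest path from $0$ to
$p$ is monotone, since the retractions $q\mapsto\min(q,p)$ are 1-Lipschitz. It is
polygonal and bends only at lattice points where $R(x)$ is not locally convex.
For $p\ne0$ let $\theta(p)\in[0,\pi/2]$ be the direction of its last segment. On
$R(z)$ this function is the same for $z$ and for $x$.

\begin{Lem}\label{angle}
Consider a straight segment in $R(x)$ of direction $\phi\in[0,\pi/2]$ which
contains no lattice point. If $\theta\ne\phi$ at its initial point, then $\theta$
moves continuously and strictly monotonically towards $\phi$ along the segment,
without reaching $\phi$.
\end{Lem}

\begin{proof}
Shortest paths depend continuously on their endpoints and are straight away from
the lattice. So $\theta$ is continuous on the segment. At each point it equals
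one of finitely many functions $\arg(p-q)$ with $q\in\Z^2$. Each of these is
either constantly $\phi$, or moves strictly towards $\phi$ without reaching it.
\end{proof}

In particular, on a vertical line with non-integer abscissa $\theta$ increases
strictly, starting from $0$ at the lowest point of $R(x)$. On a horizontal line
of non-integer height it decreases strictly from $\pi/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Maps into Trees}\label{maps}

In \cite{DS1} each mirror has one colour. Here the colour of a letter will depend
on the direction in which the shortest path from $0$ to $\bar x$ crosses its
midline. We write $C$ for constants depending only on the pattern and on the
choices in the next two paragraphs.

\subsection{Fences}

The \emph{colours} are $1,\dots,N$ and the \emph{slots} are $1,\dots,N-1$. Choose
injections $\kappa_0,\dots,\kappa_l$ from slots to colours such that
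$\kappa_0(i)=i$, $\kappa_l(i)=N-i$, and consecutive injections differ at exactly
one slot. This is possible because a transposition can be made in three moves
through the vacant colour. For $N=3$ one can take $(1,2),(1,3),(2,3),(2,1)$. Cut
$[0,\pi/2]$ into $l+1$ closed intervals and assign the injections to them in
order. A \emph{window} of slot $i$ and colour $c$ is a maximal union of
consecutive intervals whose injections send $i$ to $c$. The windows of a slot
cover $[0,\pi/2]$, and different windows of one colour are disjoint.

Choose $\delta>0$ so small that the closed $\delta$-neighbourhoods of the windows
of one colour are still disjoint, and that $0<\phi\pm\delta<\pi/2$ for all
interior cut points $\phi$. We make the choices generic, so that
$1,\tan\phi,\tan\phi'$ are rationally independent for $\phi'=\phi\pm\delta$, and
likewise for cotangents.

A letter $h$ of index $j<N$ is given the slot $j$ if $\bar h$ is horizontal, and
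the slot $N-j$ if $\bar h$ is vertical. If $\bar h$ and $\bar k$ are
incomparable, then $j(h)+j(k)<N$. Hence
\begin{equation}\label{slots}
\text{letters with incomparable steps have different slots.}
\end{equation}

Let $I=[\phi_1,\phi_2]$ be a window of the slot of $h$. The points of the midline
of $\bar h$ with $\theta\in I$ form a segment, the \emph{core}. Suppose that it
is nonempty. If $\phi_1>0$ and the core has a point with $\theta=\phi_1$, attach
there a \emph{lower arm} of direction $\phi_1-\delta$. If $\phi_2<\pi/2$ and the
core has a point with $\theta=\phi_2$, attach there an \emph{upper arm} of
direction $\phi_2+\delta$. The arms are straight and run until they meet the
boundary of $R(x)$. By genericity they start inside squares and avoid the
lattice.

The core with its arms is a \emph{fence} $w$ of $x$. It has the letter $h$, the
type and side of $h$, and the colour of $I$. Its \emph{origin} $o(w)$ is the
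smallest point of the core. We call $w$ \emph{grounded} if $o(w)$ is the smallest
point of the midline.

If $\bar h$ is a bridge, then $h$ has a single fence, the midpoint of the bridge.
Its colour is $j(h)$ for either choice of side. A letter of index $N$ belongs to
an isolated vertex of $\Lambda$, so its step is a bridge. We give it this
midpoint as a grounded fence of colour $N$.

\begin{Lem}\label{fences}
\begin{description}
\item[(a)] A fence $w$ cuts $R(x)$ into two parts. Let $U_w$ be the part not
containing $0$. A shortest path from $0$ meets $w$ at most once, and passes into
$U_w$ there.
\item[(b)] Different fences of one colour are disjoint.
\item[(c)] An edge of $R(x)$ meets at most $C$ fences.
\item[(d)] Let $w,w'$ be fences with the same window and side which are not
grounded. If the step of $w'$ is later than that of $w$, then both coordinates of
$o(w')$ exceed those of $o(w)$ by at least $1/C$.
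\item[(e)] If the letter of $w$ is the last letter of a reduced word for $x$, then
$U_w$ contains no fence of the same colour.
\end{description}
\end{Lem}

\begin{proof}
By symmetry we may assume that $w$ has a horizontal step. By Lemma \ref{angle},
apart from the starting points of the arms,
\begin{equation}\label{arms}
\phi_1-\delta<\theta<\phi_1\ \text{ on a lower arm},\qquad
\phi_2<\theta<\phi_2+\delta\ \text{ on an upper arm}.
\end{equation}

(a) A fence is the midpoint of a bridge, or an arc which meets the boundary
exactly in its endpoints. So it cuts $R(x)$ in two. It lies in the quadrant
$\{p\ge o(w)\}$, and a monotone path from $0$ to a point outside this quadrant
avoids the quadrant. Thus $U_w$ lies in the quadrant too. It is the side to the
right of the core, below the upper arm and above the lower arm. By (\ref{arms})
the direction $\theta(p)$ crosses $w$ towards this side at every $p\in w$.

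(b) The midpoint of a bridge lies only on fences of letters with that step, and
these have different indices and hence different colours. Other fences of one
colour can meet only if they have the same window, by (\ref{arms}) and the choice
of $\delta$. They then have the same slot. If their sides agree, so do their
indices, and their midlines are disjoint. If their sides differ, their midlines
are disjoint by (\ref{slots}). By (\ref{arms}) it remains to consider two upper
arms or two lower arms. These are parallel, so if they met, one would run through
the starting point of the other. This contradicts (\ref{arms}).

(c) Fix a window and a side, say horizontal. At most one core meets the edge. Let
$p,p'$ be starting points of upper arms, with $p_1<p_1'$, and suppose that the
first arm reaches the abscissa $p_1'$. The last segment of the shortest path to
$p'$ begins at a lattice point. So it contains
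\[
p''=p'-\tfrac14(1,\tan\phi_2),
\]
and $\theta(p'')=\phi_2$. Since $\theta$ increases on the vertical line through
$p''$, the first arm passes above $p''$. It therefore passes above $p'$ by at
least $\frac14(\tan(\phi_2+\delta)-\tan\phi_2)$. Among the upper arms which meet
the edge, at most one starts to the right of its initial vertex. The others lie
on parallel lines separated by this amount, so their number is bounded. Lower
arms are treated in the same way.

(d) Put $p=o(w)$ and $p''=o(w')-\frac14(1,\tan\phi_1)$. As before,
$\theta(p)=\theta(p'')=\phi_1$, and $p_1<p''_1$. Suppose $p_2''\le p_2$, and let
$q=\max(p,p'')$. Moving right from $p$ gives $\theta(q)<\phi_1$, and moving up
from $p''$ gives $\theta(q)\ge\phi_1$. Hence $p_2''>p_2$.

(e) Let $h$ be the letter and $\sigma$ the syllable of $\bar h$. No step lies
above $\sigma$, and no letter of index $j(h)$ has a later step in $\sigma$. This
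settles the case where $\sigma$ consists of bridges. Otherwise the part of $R(x)$
over $\sigma$ is a rectangle at the right end of $R(x)$, and it contains $U_w$.
A shortest path from $0$ cannot bend after meeting $w$. So on $U_w$ the function
$\theta$ stays in the $\delta$-neighbourhood of the window of $w$. A fence of the
same colour in $U_w$ therefore has the same slot. If its step is horizontal, it
has index $j(h)$ and a later step in $\sigma$, which is impossible. If its step
is vertical, that step is incomparable with $\bar h$, contrary to (\ref{slots}).
\end{proof}

By (a) and (b), the fences of one colour are the edges of a rooted tree. The
\emph{predecessors} of $w$ are the other fences of its colour which separate it
from $0$. The \emph{depth} of $w$ is one more than their number. Let $L_c(x)$ be
the list of the fences of colour $c$ which separate $0$ from $\bar x$. Its $n$-th
entry has depth $n$.

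Let $z\le x$. Since arms are monotone, the fences of $z$ are exactly the traces
on $R(z)$ of those fences of $x$ whose letter belongs to $z$ and whose origin
lies in $R(z)$. We identify such a fence with its trace.

\begin{Pro}\label{lists}
\begin{description}
\item[(a)] Every letter of $x$ has a fence in some list $L_c(x)$.
\item[(b)] If $z\le x$, a fence of $z$ has the same predecessors for $z$ and for
$x$.
\item[(c)] If $z\le x$, the lists $L_c(z)$ and $L_c(x)$ become equal after
deleting at most $C\dist(z,x)$ entries from the end of each.
\end{description}
\end{Pro}

\begin{proof}
The shortest path from $0$ to $\bar x$ crosses every midline, and the windows of
a slot cover all directions. This proves (a).

For (b) and (c) we may assume that $x$ has just one more letter $h$ than $z$. A
predecessor of a fence $w$ of $z$ meets the shortest path to $o(w)$, which lies
in $R(z)$. Its letter is not $h$, by Lemma \ref{fences}(e). So it is a fence of
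$z$, which proves (b). In the same way, the fences of $x$ of colour $c$ which
separate $0$ from $\bar z$ form the list $L_c(z)$, possibly followed by one fence
of $h$. Now (c) follows by applying Lemma \ref{fences}(c) to the edge from
$\bar z$ to $\bar x$.
\end{proof}

\begin{Rem}
Recording the letters of the lists already gives a bilipschitz embedding into $N$
trees of finite sequences. It is Lipschitz by (c) and does not decrease distances
by (a). This argument applies to any CAT(0) square complex with a base vertex.
Take as letters and steps the hyperplanes which separate a vertex from the base
vertex, each with index one and each forming its own syllable. Define sides by a
linear order on all hyperplanes, and put $N=3$. Thus the vertex set of every
CAT(0) square complex has a bilipschitz embedding into a product of three trees.
This settles the two-dimensional case of a question in \cite{DP}, where it is
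shown that no finite number of trees suffices for isometric embeddings.
\end{Rem}

\subsection{Binary Trees}

We now replace fences by labels from a finite set. Two devices are needed,
because an arm can make a letter from the distant past reappear at the end of a
list.

All grounded fences are said to have the same \emph{kind}. The kind of any other
fence is the pair formed by its window and its side. A \emph{rival} of $w$ is a
fence with the same colour, depth, type and kind as $w$, but with an earlier
letter. The step of a rival is not a bridge, since otherwise the rival would be a
predecessor of $w$. The two \emph{tags} of $w$ are the numbers of its rivals with
horizontal and with vertical steps.

If $w$ is a fence of $z\le x$, then so is every fence of $x$ with the same type
and kind and an earlier letter. This is clear for grounded fences and follows
from Lemma \ref{fences}(d) for the others. By Lemma \ref{sides} and Proposition
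\ref{lists}(b), the kind, depth and tags of $w$ are therefore the same for $z$
and for $x$.

Given $x\ne y$, put $m=x\wedge y$ and $D=\dist(x,y)$. A fence of $x$ or of $y$ is
\emph{old} if it is a fence of $m$, and \emph{fresh} otherwise. By Proposition
\ref{lists}(b), all entries of a list after a fresh entry are fresh.

\begin{Lem}\label{fresh}
\begin{description}
\item[(a)] If a fresh entry of $L_c(y)$ has a letter $k$ of type $s$, then at most
$CD$ letters of $m$ of type $s$ lie above $k$.
\item[(b)] Suppose that the $n$-th entry $w$ of $L_c(x)$ is fresh, that the $n$-th
entry $w'$ of $L_c(y)$ is old, and that they have the same type and kind. Then
one of their tags differs by at least $1$ and at most $CD$.
\end{description}
\end{Lem}

\begin{proof}
(a) We may assume that $k$ belongs to $m$ and that $\bar k$ is horizontal. The
origin $p$ is outside $R(m)$, so the fence is not grounded and $p_2>\bar m_2$.
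The fence misses $R(m)$ and separates $0$ from $\bar y$. Hence it contains a
point $q$ with $\bar m\le q\le\bar y$. All its pieces have direction at least
$\phi_1-\delta>0$, so
\[
\bar m_1-p_1\le q_1-p_1\le C(q_2-p_2)\le CD.
\]
This bounds the number of horizontal steps of $\bar m$ above $\bar k$. No
vertical step of $\bar m$ lies above $\bar k$, because $p_2>\bar m_2$.

(b) Let $h,k$ be the letters of $w,w'$. Then $k<h$, since otherwise $w$ would be
old. So $w'$, as a fence of $x$, is a rival of $w$, and $w'\notin L_c(x)$. Say
$\bar k$ is horizontal in $\bar x$. The difference of the horizontal tags counts
the rivals $w''$ of $w$ which have a horizontal step and a letter $k''\ge k$. One
of them is $w'$. At most $D$ have a letter outside $m$, and at most $CD$ others
are fresh, by Lemma \ref{fences}(d). At most one lies in $L_c(m)$, since all have
depth $n$.

We show that there are no more. Suppose that $w''$ is old, $w''\notin L_c(m)$ and
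$k''>k$. Put $z=x$ if $w'\in L_c(m)$, and $z=y$ otherwise. The step of an old
fence of colour $c$ outside $L_c(m)$ is not a bridge of $\bar m$. So by Lemma
\ref{sides} the steps of $w'$ and $w''$ are horizontal in $\bar z$, and the two
fences have the same window.

In $R(z)$ the fence $w'$ separates $\bar m$ from $\bar z$. It therefore contains
a point $\ge\bar m$, and one of its arms crosses the midline carrying the core of
$w''$. Follow this midline from the crossing point to that core. By (\ref{arms})
and the monotonicity of $\theta$, we move into $U_{w'}$ and do not meet $w'$
again. Thus $w'$ is a predecessor of $w''$, although both have depth $n$.
\end{proof}

The second device is a code for words which differ near their ends. Let $S^*$ be
the set of words in $S$.

\begin{Lem}\label{code}
For every $A\ge1$ there are $q\in\N$ and a map $\xi:\N\times S^*\to\Z/q$ with the
following property. Let $r\ge1$ and $n_1<\dots<n_r\le n_1+Ar$. Let $u_0,e,e'$ be
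words with $|e|,|e'|\le Ar$. Let $u_1,\dots,u_r$ be prefixes of $u_0e$ and
$u_1',\dots,u_r'$ prefixes of $u_0e'$, in each case of non-decreasing lengths
$\ge|u_0|$. If $u_i\ne u_i'$ for all $i\ge1$, then
$\xi(n_i,u_i)\ne\xi(n_i,u_i')$ for some $i$.
\end{Lem}

\begin{proof}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. Suppose that each event
$E$ of a finite family is independent of the collection of all other events
outside a set $\Gamma(E)$. If there are $x_E\in[0,1)$ with
$\Pr(E)\le x_E\prod_{F\in\Gamma(E)}(1-x_F)$, then with positive probability no
event occurs.

Choose $\eta(n,p,a)\in\Z/q$ independently and uniformly, and put
$\xi(n,u)=\sum_{p\le|u|}\eta(n,p,u(p))$, where $u(p)$ is the $p$-th symbol of
$u$. Each choice of data as in the statement gives a bad event of order $r$,
namely that all $r$ equalities hold. The terms with $p\le|u_0|$ cancel, so the
event depends on $u_0$ only through its length. Consequently a given variable
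occurs in at most $B^r$ events of order $r$, where $B\in\N$ depends only on $A$
and $|S|$.

In each equation of an event $E$ of order $r$, select a variable with coefficient
$\pm1$. It occurs in no other equation of $E$. Conditionally on all variables
which were not selected, $E$ has probability $q^{-r}$. So we may let $\Gamma(E)$
consist of the events in which a selected variable occurs. Put $x_E=(4B)^{-r}$.
The product over $\Gamma(E)$ is at least $(1-\sum_{i\ge1}4^{-i})^r\ge2^{-r}$.
Hence for $q=8B$ any finitely many bad events can be avoided, and by compactness
all of them can.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $\xi$ from Lemma \ref{code}, with $A$ large in terms of $C$, $N$ and $|S|$.
Let $w$ be a fence of depth $n$, and let $z(w)$ be the smallest prefix containing
the letters of $w$ and of its predecessors. There is a unique way to write
\[
n=n'+2^{i-1}(2l+1),\qquad i\ge1,\quad 4^i\mid n',\quad 0\le l<2^i.
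\]
The \emph{label} of $w$ consists of
\begin{itemize}
\item its type and kind;
\item the values $\xi(n,\pi_{ab}(z(w)))$ for all equal or non-adjacent $a,b$;
\item if $n'>0$, the binary digits of weight $2^l$ of the two tags of its
predecessor of depth $n'$.
\end{itemize}
There are finitely many labels. If $n'>0$ is a multiple of $4^i$, the first
$n'+4^i$ labels of a list determine the tags of its $n'$-th entry modulo
$2^{2^i}$.

Let $\psi_c(x)$ be the word of labels of $L_c(x)$, viewed as a vertex of the tree
of all such words. The label of a fence does not change when $x$ is extended. So
$\psi_c$ is Lipschitz by Proposition \ref{lists}(c).

Now let $D=\dist(x,y)$ be large, $m=x\wedge y$, and $D_1=\lfloor D/(10N)\rfloor$.
We may assume that at least $D/2$ letters of $x$ are outside $m$. By Proposition
\ref{lists}(a), some list $L_c(x)$ has at least $5D_1$ entries with such letters.
We claim that
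\begin{equation}\label{expand}
\dist(\psi_c(x),\psi_c(y))>D_1.
\end{equation}
Suppose not, and let $J$ be the set of depths of the first $4D_1$ of these
entries. Then $\psi_c(x)$ and $\psi_c(y)$ agree up to position $\max J$. By
Proposition \ref{lists}(c), $J$ lies in an interval of length $CD$.

Choose $i$ with $D_1/4<4^i\le D_1$, and let $n'$ be the first multiple of $4^i$
with $n'\ge\min J$. At least $3D_1$ elements of $J$ are $\ge n'$. So the $n'$-th
entries of the two lists have the same type and kind, and the same tags modulo
$2^{2^i}$. For large $D$ this modulus exceeds $CD$. The $n'$-th entry of $L_c(x)$
is fresh. By Lemma \ref{fresh}(b) the $n'$-th entry of $L_c(y)$ is fresh as well,
and so are all later entries.

Let $n\in J$ with $n\ge n'$. The $n$-th entries $w,w'$ of the two lists have a
common type $s$. Put $z=z(w)$ and $z'=z(w')$. Then $\ell_s(z)>\ell_s(m)$, and
$\ell_s(z')\ge\ell_s(m)-CD$ by Lemma \ref{fresh}(a). If
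$\ell_s(z)\ne\ell_s(z')$, take $a=b=s$. Otherwise take $a,b$ from Lemma
\ref{project}; then both projections are longer than $\pi_{ab}(m)$. In either
case $\pi_{ab}(z)\ne\pi_{ab}(z')$, and both words have length at least
$|\pi_{ab}(m)|-CD$.

One pair $a,b$ occurs for $r\ge 3D_1/|S|^2$ values of $n$. Apply Lemma \ref{code}
to these values, with $u_0e=\pi_{ab}(x)$ and $u_0e'=\pi_{ab}(y)$, where $u_0$ is
the shortest prefix of $\pi_{ab}(m)$ of length at least $|\pi_{ab}(m)|-CD$. Its
hypotheses hold by the choice of $A$. So the labels differ at one of these
positions. This contradiction proves (\ref{expand}).

Thus $(\psi_1,\dots,\psi_N)$ is a quasiisometric embedding. Choose a large $D_0$
and a finite colouring of $W$ in which distinct points at distance at most $D_0$
have different colours. Appending the colour of $x$ to $\psi_1(x)$ makes the map
injective, hence bilipschitz. Finally, replace all symbols by distinct binary
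strings of equal length. This gives a bilipschitz embedding into the vertex set
of $T^N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphproduct}]
We have bilipschitz maps $H_v\to\Theta^{\mu(v)}$, and we may assume that they
send $1$ to $1$. Apply them to the syllables of reduced products (compare
\cite[Section 8]{Ge}). By the normal form theorem \cite{Gr}, any two elements of
the graph product have reduced expressions $pa_1\cdots a_kg$ and
$pb_1\cdots b_kh$ with the following properties. The elements $a_i\ne b_i$ lie in
one vertex group, these $k$ vertex groups commute, and
$g^{-1}(a_1^{-1}b_1)\cdots(a_k^{-1}b_k)h$ is reduced. The distance is then
$|g|+\sum\dist(a_i,b_i)+|h|$, where $|g|$ is the sum of the lengths of the
syllables of $g$.

Our map preserves this form. So it is a bilipschitz embedding into the graph
product of the groups $\Theta^{\mu(v)}$. That is a right angled Coxeter group
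whose graph is coloured by $\Lambda$, and Theorem \ref{upper} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Apply Corollary \ref{graphproduct} with $\Lambda=G$, all weights one, and
$H_v=\Z_2$ or $H_v=\Z$. If $\chi(G)\le2$, then $\chi(G)$ trees suffice for $A(G)$
by \cite{R}. If $G$ has an edge, one tree does not suffice, because of the
undistorted $\Z^2$. If $G$ is not bipartite, two do not suffice by
\cite[Theorem B]{BBP2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Let $G$ be obtained by substituting graphs of clique numbers $d_v$ into
$\Lambda$. Then $d$ is the largest of the numbers $d_v$, for vertices, and
$d_u+d_v$, for edges. With the weights $2d_v-1$ the pattern has size $2d-1$. Now
use Corollary \ref{graphproduct} and induction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lower Bounds}

In this section we replace maps into trees by real functions, which we can
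differentiate.

\subsection{Guard Systems}

Let $X(G)$ be the submonoid generated by the elements $s^t$, $s\in S$, $t\ge0$,
in the graph product of copies of $\R$ over $G$. Let $\ell_s(x)$ be the total
exponent of $s$ in $x$, and $|x|=\sum_s\ell_s(x)$. A \emph{path} is a finite
concatenation of segments $t\mapsto xs^t$, each traversed in either direction. A
\emph{triple} $(x,s,r)$ consists of $x\in X(G)$, $s\in S$ and
$0<r\le\ell_s(x)$.

\begin{Def}
Let $\eps>0$, and let $f_1,\dots,f_N:X(G)\to\R$ satisfy $f_c(1)=0$ and
$|f_c(xs^t)-f_c(x)|\le t$. We say that $f_c$ \emph{guards} the triple $(x,s,r)$ if
every path from $x$ to a point $y$ with $\ell_s(y)\le\ell_s(x)-r$ contains a
point where $f_c\le f_c(x)-\eps r$. The functions form a \emph{guard system} if
every triple is guarded by one of them. Let $\rho(G)$ be the least $N$ for which a
guard system exists for some $\eps$.
\end{Def}

Note that $\rho(G)=0$ exactly if $G$ is empty.

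\begin{Pro}\label{guards}
If $W(\wh G)$ embeds quasiisometrically into a product of $N$ trees, then
$\rho(G)\le N$.
\end{Pro}

\begin{proof}
Rescale the trees so that the components $F_c$ of the embedding are 1-Lipschitz,
with $\sum_c\dist(F_cg,F_cg')\ge\gamma\dist(g,g')-\beta$ for some $\gamma>0$. The
\emph{height} of a point in the $c$-th tree is its distance from $F_c(1)$.

Fix $n$, and let $X_n$ be the set of elements of $X(G)$ with integer exponents
and $|x|\le n$. Let $\Omega$ be the set of reduced words of length $K$ in
$\Theta$ which begin with the first generator and end with the second.
Concatenations of such words are reduced. For a map
$\lambda:S\times\{1,\dots,n\}\to\Omega$ and $x\in X_n$, define
$x^\lambda\in W(\wh G)$ by replacing the $p$-th occurrence of $s$ by the word
$\lambda(s,p)$ in the copy of $\Theta$ at $s$. Put
\[
g_c(x)=\lfloor \operatorname{height}(F_cx^\lambda)/K\rfloor\in\{0,\dots,n\}.
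\]
The number of possible tuples $(g_c)$ is bounded independently of $K$. So for
some large $K\ge\beta$, one tuple arises from more than $|\Omega|^{n|S|-1}$ maps
$\lambda$. Fix this tuple. For every $(s,p)$, two of these maps, say $\lambda$
and $\lambda'$, differ exactly at $(s,p)$.

Let $x\in X_n$ and $1\le p\le\ell_s(x)$. Retracting onto the copy of $\Theta$ at
$s$ shows that $\dist(x^\lambda,x^{\lambda'})\ge2K(\ell_s(x)-p)$. So for some $c$
the points $F_cx^\lambda$ and $F_cx^{\lambda'}$ have distance
$\Delta\ge(2\gamma K(\ell_s(x)-p)-\beta)/N$. The lowest point of the segment
between them has height at most $K(g_c(x)+1)-\Delta/2$.

Consider a path with unit steps in $X_n$ from $x$ to a point $y$ with
$\ell_s(y)<p$. Then $y^\lambda=y^{\lambda'}$. The two images of the path
therefore join $F_cx^\lambda$ to $F_cx^{\lambda'}$ with jumps at most $K$, and
one of them comes within $K$ of that lowest point. So the path contains a point
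where
\begin{equation}\label{drop}
g_c\le g_c(x)-\frac\gamma N(\ell_s(x)-p)+3.
\end{equation}

Now take $n=k^2$, and call the resulting functions $g_c^k$. For $x\in X(G)$ let
$x_k$ be obtained by replacing each exponent $t$ in a reduced expression by
$\lfloor kt\rfloor$. Define $f_c(x)$ as the limit of $g_c^k(x_k)/k$ along a
nonprincipal ultrafilter. These functions satisfy the Lipschitz condition. For
large $k$, rounding turns a given path into a path with unit steps in $X_{k^2}$.
Given $(x,s,r)$, apply (\ref{drop}) with $p=\ell_s(x_k)-\lceil kr/2\rceil$. The
index $c$ does not depend on the path and is constant along the ultrafilter. So
$f_c$ guards $(x,s,r)$ with $\eps=\gamma/(2N)$.
\end{proof}

The following operations turn guard systems into guard systems with the same
$\eps$:
\begin{itemize}
\item restriction to a full subgraph;
\item translation, $f(x)\mapsto f(x_0x)-f(x_0)$;
\item rescaling, $f(x)\mapsto f(x^{[t]})/t$, where $x^{[t]}$ is obtained by
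multiplying all exponents by $t>0$;
\item pointwise limits along an ultrafilter.
\end{itemize}
For limits, note that the convergence is uniform on each path. So a limit of
functions which guard a given triple guards it too. A \emph{blow-up} at $x_0$ is
a translation by $x_0$ followed by a limit of rescalings with $t\to0$.

Let $u\in S$, and let $\lk u$ be the full subgraph on the neighbours of $u$. The
\emph{$u$-rays} are the paths $t\mapsto zu^t$ with $z\in X(\lk u)$. They fill the
monoid of the star of $u$. A function is \emph{$u$-linear} if it is affine on all
$u$-rays with one and the same nonzero slope. This property is preserved by the
above operations on the star.

\begin{Lem}\label{linear}
Let $(f_1,\dots,f_N)$ be a guard system.
\begin{description}
\item[(a)] If $f_c$ has a positive (negative) difference quotient on a $u$-ray,
then the operations produce a guard system on the star of $u$ whose $c$-th
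function is $u$-linear with positive (negative) slope.
\item[(b)] If $f_c$ is non-decreasing on all $u$-rays and $f_c(u^t)\to\infty$,
then $f_c$ guards no triple of $X(\lk u)$.
\item[(c)] If $k$ of the functions are $u$-linear, then $\rho(\lk u)\le N-k$.
\end{description}
\end{Lem}

\begin{proof}
(a) We treat the positive case; the other is the same with infima. Let $a$ be the
supremum of the difference quotients of $f_c$ on $u$-rays. The operations do not
increase it. There are points where the derivative along a $u$-ray exists and is
arbitrarily close to $a$. A limit of blow-ups at such points is a system with
$g_c(u^t)=at$. For $z\in X(\lk u)$, the function $g_c(zu^t)-at$ is non-increasing
and bounded by $|z|$ in absolute value, so it converges. A limit of the
translates by $u^n$, $n\to\infty$, has the required property.

(b) Start at $z\in X(\lk u)$. The function $f_c$ tends to infinity on the $u$-ray
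of $z$. Follow this ray until $f_c$ has gained $|z|$, say at $zu^t$, and then go
back along $z$ to $u^t$. On this path $f_c\ge f_c(z)$, and at its end
$\ell_s=0$ for all $s\in\lk u$.

(c) Let $(z,s,r)$ be a triple of $X(\lk u)$. For large $n$, no $u$-linear function
guards $(zu^n,s,r)$. Indeed, follow the $u$-ray in the direction in which the
function increases, and argue as in (b). So in a limit of the translates by $u^n$
the other $N-k$ functions form a guard system on $\lk u$.
\end{proof}

A function which guards $(u^1,u,1)$ has a positive difference quotient on a
$u$-ray. Thus (a) and (c) give
\begin{equation}\label{link}
\rho(G)\ge\rho(\lk u)+1.
\end{equation}

\subsection{Vertices with Large Links}

If the link of a vertex needs all functions but one, we can assign a colour to
that vertex.

\begin{Pro}\label{rigid}
Suppose $\rho(G)\le N$. Let $H$ and $B$ be full subgraphs such that every vertex
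of $H$ is adjacent to every vertex of $B$, where $B$ may be empty. If
$\rho(\lk u)\ge N-1$ for all $u\in H$, then
\[
\chi(H)+\rho(B)\le N.
\]
\end{Pro}

\begin{proof}
Take a guard system $(f_1,\dots,f_N)$, adding zero functions if necessary, and let
$u\in H$.

First, every $f_c$ is non-decreasing on the $u$-rays. Otherwise Lemma
\ref{linear}(a) makes it $u$-linear with negative slope. It then does not guard
$(u^1,u,1)$, so another function has a positive difference quotient and can be
made $u$-linear as well. Lemma \ref{linear}(c) gives $\rho(\lk u)\le N-2$, a
contradiction.

Call $t>0$ a \emph{$c$-point} of $u$ if all the functions $t\mapsto f_i(u^t)$ are
differentiable at $t$ and the $c$-th derivative is positive. Then all other
derivatives vanish at $t$. Otherwise Lemma \ref{linear}(b) would apply to two
functions of a blow-up at $u^t$, and again $\rho(\lk u)\le N-2$. A function $f_i$
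which guards $(u^t,u,r)$ satisfies $f_i(u^{t-r})\le f_i(u^t)-\eps r$. So for all
small $r$ this triple is guarded by $f_c$.

Let $v\in H$ be adjacent to $u$, and let $t'\ge0$. Consider the path from $u^t$ to
$u^tv^{t'}$ and then to $u^{t-r}v^{t'}$. On its first segment $f_c$ does not
decrease, since this is part of a $v$-ray. On the second segment $f_c$ is
smallest at the end. Hence $f_c(u^{t-r}v^{t'})\le f_c(u^t)-\eps r$. Letting
$r\to0$ we obtain
\begin{equation}\label{constant}
f_c(u^tv^{t'})=f_c(u^t)\qquad\text{for every $c$-point $t$ of $u$ and all }t'\ge0.
\end{equation}

Since the triples $(u^t,u,t)$ are guarded, there is an index $c(u)$ with
$f_{c(u)}(u^t)\to\infty$. In particular $u$ has arbitrarily large $c(u)$-points.
Suppose that $u,v\in H$ are adjacent and $c(u)=c(v)=c$. Fix a $c$-point $t'$ of
$v$. Applying (\ref{constant}) to both vertices gives $f_c(u^t)=f_c(v^{t'})$ for
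all $c$-points $t$ of $u$, which is impossible. So $u\mapsto c(u)$ is a proper
colouring of $H$.

By Lemma \ref{linear}(b), none of the functions $f_{c(u)}$ guards a triple of
$X(B)$. The remaining functions, of which there are at most $N-\chi(H)$, form a
guard system on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
There are triangle-free graphs of every chromatic number \cite{My}. Choose such
graphs $\Lambda_2,\dots,\Lambda_d$ with $\chi(\Lambda_i)=2i-1$ for $i<d$ and
$\chi(\Lambda_d)=n$. Let $G_1$ be a single vertex. Form $G_i$ from $\Lambda_i$ by
joining each vertex completely to its own copy of $G_{i-1}$. Then $G_i$ has
clique number $i$ and chromatic number $\chi(\Lambda_i)$.

We show by induction that $\rho(G_i)\ge2i-1$. This is clear for $i=1$. In $G_i$,
the link of each vertex $u$ of $\Lambda_i$ contains $G_{i-1}$, so
$\rho(\lk u)\ge2i-3$. If $\rho(G_i)\le2i-2$, then Proposition \ref{rigid} with
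$H=\Lambda_i$ gives $\chi(\Lambda_i)\le2i-2$, which is false.

By Proposition \ref{guards}, $W(\wh G_d)$ does not embed quasiisometrically into
$2d-2$ trees. The graph $\wh G_d$ has the same clique number and chromatic number
as $G_d$. To obtain $\wh G_i$, attach a leaf to every vertex of $\Lambda_i$, and
substitute $\wh G_{i-1}$ at the new leaves and three isolated vertices elsewhere.
Hence $\wh G_d\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{joins}]
The upper bound follows by applying Theorem \ref{upper} to each factor. The
product is the group associated with the join of the $\wh G_i$. By Proposition
\ref{guards} and induction, it suffices to show that a join $G*B$ satisfies
\[
\rho(G*B)\ge\rho(B)+\min\{\chi(G),3\}.
\]
For $\chi(G)\le2$ this follows from (\ref{link}). Otherwise let $H$ be the full
subgraph on an odd cycle of $G$. The link of each vertex $u$ of $H$ contains a
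cone over $B$, so $\rho(\lk u)\ge\rho(B)+1$. If $\rho(G*B)\le\rho(B)+2$, then
Proposition \ref{rigid} gives $\chi(H)\le2$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{ABDPR}

\bibitem[AS]{AS} N. Alon, J. Spencer, \emph{The probabilistic method}, Wiley,
2nd edition, 2000.

\bibitem[ABDPR]{ABDPR} H. Attiya, A. Bar-Noy, D. Dolev, D. Peleg, R. Reischuk,
\emph{Renaming in an asynchronous environment}, J. ACM 37 (1990).

\bibitem[BBP1]{BBP1} S. Bader, O. Bensaid, H. Petyt, \emph{Quasiisometric
embeddings between right-angled Artin groups: rigidity}, arXiv:2605.12300.

\bibitem[BBP2]{BBP2} S. Bader, O. Bensaid, H. Petyt, \emph{Quasiisometric
embeddings of right-angled Artin groups into products}, arXiv:2610.37824.

\bibitem[BP]{BP} J. Burns, G. Peterson, \emph{The ambiguity of choosing}, Proc.
8th ACM Symposium on Principles of Distributed Computing, 1989.

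\bibitem[BDS]{BDS} S. Buyalo, A. Dranishnikov, V. Schroeder, \emph{Embedding of
hyperbolic groups into products of binary trees}, Invent. Math. 169 (2007).

\bibitem[DP]{DP} J. Davies, H. Petyt, \emph{CAT(0) square complexes that do not
embed into finite products of trees}, arXiv:2609.17285.

\bibitem[D]{D} M. Davis, \emph{The geometry and topology of Coxeter groups},
Princeton University Press, 2008.

\bibitem[DJ]{DJ} A. Dranishnikov, T. Januszkiewicz, \emph{Every Coxeter group
acts amenably on a compact space}, Topology Proc. 24 (1999).

\bibitem[DS1]{DS1} A. Dranishnikov, V. Schroeder, \emph{Embedding of Coxeter
groups in a product of trees}, arXiv:math/0402398.

\bibitem[DS2]{DS2} A. Dranishnikov, V. Schroeder, \emph{Embedding of hyperbolic
Coxeter groups into products of binary trees and aperiodic tilings},
arXiv:math/0504566.

\bibitem[Ge]{Ge} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs
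and applications to geometric group theory}, arXiv:1712.01618.

\bibitem[Gr]{Gr} E. Green, \emph{Graph products of groups}, thesis, University of
Leeds, 1990.

\bibitem[Ma]{Ma} J. Matou\v sek, \emph{On embedding trees into uniformly convex
Banach spaces}, Israel J. Math. 114 (1999).

\bibitem[My]{My} J. Mycielski, \emph{Sur le coloriage des graphes}, Colloq. Math.
3 (1955).

\bibitem[P]{P} D. Preiss, \emph{Differentiability of Lipschitz functions on
Banach spaces}, J. Funct. Anal. 91 (1990).

\bibitem[R]{R} A. Rull, \emph{Embedding of right-angled Artin and Coxeter groups
into products of trees}, thesis, Universit\"at Z\"urich, 2008.

\bibitem[Sc]{Sc} L. Schulman, \emph{Coding for interactive communication}, IEEE
Trans. Inform. Theory 42 (1996).

\end{thebibliography}

\end{document}
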